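\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tRes}{\widetilde{\mathrm{Res}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fLC}{f^{\mathrm{LC}}}

\title{Contact Terms and the Critical Limit of\\
Light-cone Gauge Superstring Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the removal of the dimensional regulator in the light-cone gauge
field theory of closed superstrings. We show that collisions of interaction
points give no pole at the critical central charge, and that the limit is
independent of how the central charge is shifted. With the degenerations of
the worldsheet cut off, this holds at every genus, in all sectors of type II
and heterotic strings, and for a general transverse superconformal field
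theory. We also express the limit by convergent integrals with background
independent vertices. In flat space we identify it with the first-quantized
type II amplitude, away from the zeros of the superghost theta functions.
\end{abstract}

\section{Introduction}

The cubic vertex of light-cone gauge NSR string field theory carries a
worldsheet supercurrent, and the amplitudes diverge when interaction points
meet \cite{GK,GS}. Baba, Ishibashi and Murakami proposed to regularize this
divergence by shifting the transverse central charge \cite{BIM1,BIM2}, which
we write as $c=12-12Q^{2}$. Murakami and Ishibashi concluded that the tree
amplitudes of (NS,NS) and (R,R) strings then need no contact counterterm
\cite{MI}. The argument was extended to spacetime fermions \cite{IMf} and,
with a linear dilaton as the regulator \cite{Ild}, to multiloop amplitudes
\cite{IMeven,IModd}. The most general result we know is that of Ishibashi
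\cite{IR}. It concerns type II strings in flat space with arbitrary external
lines, and states that the limit $Q\to0$ of the linear dilaton theory
reproduces the covariant amplitudes \cite{SW}, infrared problems aside.
Heterotic strings with Ramond lines are deferred there.

These papers rewrite a particular regularized theory in a BRST invariant form,
move the picture changing operators away from the interaction points, and
remove the regulator. This leaves open whether other backgrounds and other
regulators behave in the same way. The last step also needs an estimate which
we have not found in the literature. The anomaly factor of the longitudinal
theory contains terms proportional to $Q^{2}$ that remain singular at
collisions, wherever the picture changing operators are (see eq.~(6.10) of
Ref.~\cite{IR}). Integrals over multiple collisions can have multiple poles
in $Q^{2}$, so such terms could survive the limit. In \S\ref{sec:naive} we
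give a regulator which damps all collisions and has the correct integrand at
$Q=0$, but gives a different limit for six strings.

In this paper we analyze collisions of any number of interaction points
directly in the light-cone gauge. Let $\cA_{\chi}(Q)$ be the regularized
amplitude, with a cutoff $\chi$ that removes degenerate worldsheets and keeps
the collisions. We obtain the following results.
\begin{itemize}
\item[(I)] $\cA_{\chi}(Q)$ has no pole at $Q=0$.
\item[(II)] $\cA_{\chi}(0)$ is the same for all regularizations of a given
critical theory. It is a finite sum of convergent integrals in that theory,
with vertices that depend neither on the background nor on the genus.
\item[(III)] For type II strings in flat space, $\cA_{\chi}(0)$ equals the
first-quantized amplitude with the same cutoff, provided that the superghost
theta functions have no zero on the support of $\chi$.
\end{itemize}
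Results (I) and (II) hold for type II and heterotic strings, at every genus,
and for all spin structures and external states. They apply in particular to
any compactification that leaves one flat transverse direction. Result (III)
supplies the estimate mentioned above. At tree level in flat space the cutoff
can be removed.

We describe a cluster of interaction points by a state of the worldsheet
theory, in the spirit of the twist fields of matrix string theory
\cite{DVV,DM}. The new ingredient is a use of Arnold's theorem on the
cohomology of braid groups \cite{Arnold}. It reduces the whole problem to the
collision of two points.

\section{Local description of colliding interaction points}

\subsection{Regularized integrand}

A $g$-loop diagram with $N$ external strings is a punctured Riemann surface
with a differential $d\rho$, whose residues are the string lengths
$\alpha_{r}$ and whose periods are imaginary. These diagrams cover the moduli
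space once \cite{GW}. We denote by $\cM$ the moduli space of smooth surfaces
with spin structures, passing to a local cover at orbifold points.

The interaction points $z_{I}$ $(I=1,\ldots,2g-2+N)$ are the zeros of
$d\rho$, and we set $\cT_{I}=\rho(z_{I})$. Up to a constant, the light-cone
measure $[d\cT]$ is the Lebesgue measure in the $\cT_{I}-\cT_{1}$ and the
$2g$ periods. Omitting the delta functions of the momenta, the type II
integrand is \cite{IMeven,IR}
\begin{equation}
\fLC=[d\cT]\;e^{-\frac{c}{24}\Gamma}
\Big\langle\prod_{I}\big|\partial^{2}\rho(z_{I})\big|^{-\frac32}
G(z_{I})\bar G(\bar z_{I})\prod_{r=1}^{N}V_{r}^{\mathrm{LC}}\Big\rangle .
\label{eq:fLC}
\end{equation}
Here $\Gamma$ is the Liouville action of the metric $|d\rho|^{2}$, and the
transverse supercurrent is normalized by
\begin{equation}
G(z)G(z')\sim\frac{2c}{3(z-z')^{3}}+\frac{2T(z')}{z-z'} .
\label{eq:OPE}
\end{equation}
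The external states are on shell, so that $\fLC$ does not depend on where the
external cylinders are cut. It is convenient to define
\begin{equation}
s\equiv\frac{12-c}{48}=\frac{Q^{2}}{4}.
\end{equation}

By a \emph{regularization} we mean a family of transverse theories and
external states which reduces to the critical one at $Q=0$, and whose
correlation functions have two properties.
\begin{itemize}
\item They are smooth in the moduli and holomorphic in $Q$, on a connected
domain containing $Q=0$ and large real $Q$.
\item They obey the superconformal Ward identities with $c=12-12Q^{2}$, and
the usual sewing rule. That is, a disc containing only currents can be
replaced by a state in the vacuum module, and the resulting level expansion
converges locally uniformly.
\end{itemize}
One example is a free superfield with the linear dilaton of Ref.~\cite{Ild},
times any superconformal theory of central charge $21/2$. At tree level,
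another is the continuation to $d=10-8Q^{2}$ dimensions \cite{BIM2,MI}.
For heterotic strings the antiholomorphic side is bosonic, with
$\bar c=24-12Q^{2}$ and no insertion at $\bar z_{I}$.

\subsection{Local coordinates}
\label{sec:coord}

Take a point of $\cM$ at which the distinct zeros of $d\rho$ have
multiplicities $k_{a}$. On nearby surfaces the $a$th zero splits into a
\emph{cluster} of $k=k_{a}$ interaction points. Near the cluster there is a
coordinate $z$ in which
\begin{gather}
\rho=t_{a}+P(z),\qquad \sum_{I=1}^{k}P(z_{I})=0,\nonumber\\
P'(z)=z^{k}+u_{2}z^{k-2}+\cdots+u_{k}=\prod_{I=1}^{k}(z-z_{I}).
\label{eq:P}
\end{gather}
We call $t_{a}$ the \emph{center} of the cluster. It is the mean of its
$\cT_{I}$. Outside a small disc we can write
\begin{equation}
P(z)=\frac{w^{k+1}}{k+1},\qquad w=z+O(z^{-1}).
\label{eq:w}
\end{equation}
Hence the diagram is obtained from one with unsplit zeros by replacing discs.

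Let $u$ denote the $u_{j}$ of all the clusters, and let $y$ denote the periods
and the differences of the centers. Then $(u,y)$ are local coordinates on
$\cM$, and the surface outside the discs depends only on $y$. This is the
standard operation of breaking up a zero \cite{KZ,GKr}. We take $u$ in a
polydisc in $\mathbb{C}^{n}$, where
\begin{equation}
n=\sum_{a}(k_{a}-1)
\end{equation}
will be called the \emph{depth} of the point. Points of the chart with
$u\neq0$ have smaller depth. The collision locus is $\Delta=0$, where
\begin{equation}
\Delta=\prod_{a}\Delta_{k_{a}},\qquad
\Delta_{k}=\prod_{I<J}(z_{I}-z_{J})^{2}.
\end{equation}

At a point $u_{0}\neq0$ the clusters break into subclusters. These have their
own parameters $u'$ and centers, and we write $t'$ for an independent set of
these centers measured from the $t_{a}$. The map $u\mapsto(u',t')$ is
biholomorphic near $u_{0}$. Indeed, the deformations of $\rho$ modulo changes
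of $z$ form the space $\mathbb{C}[z]/(P')$, which has the basis
$\partial\rho/\partial t_{a}$, $\partial\rho/\partial u_{j}$ and is the direct
sum of the corresponding spaces for the subclusters.

We call $u_{0}$ a \emph{pair point} if no subcluster has more than two
members. For the $p$th pair we write $P'=z^{2}-\delta_{p}$, so that
\begin{equation}
(\cT_{I}-\cT_{J})^{2}=\tfrac{16}{9}\,\delta_{p}^{3}.
\label{eq:delta}
\end{equation}
Near a pair point, $\Delta$ is $\prod_{p}\delta_{p}$ times a nonvanishing
holomorphic function.

\subsection{Cluster states}

Let us compute the state that represents the disc (\ref{eq:P}). The Liouville
action of $|P'dz|^{2}$ reduces to boundary terms. Those at the $z_{I}$ give
$\prod_{I}|P''(z_{I})|^{-c/24}$ \cite{Mandelstam}, and the one at infinity is
independent of $u$ by eq.~(\ref{eq:w}). The Jacobian from $(t_{a},u_{j})$ to
the $\cT_{I}$ is a multiple of $\prod_{I<J}(z_{I}-z_{J})$. Since
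$\prod_{I}|P''(z_{I})|=|\Delta_{k}|$, the supercurrents in eq.~(\ref{eq:fLC})
are multiplied altogether by
\begin{equation}
|\Delta_{k}|^{-\frac{c}{24}-\frac32+1}=|\Delta_{k}|^{2s-1}.
\end{equation}
We therefore obtain
\begin{align}
\fLC&=|\Delta|^{2s}\,\langle\Sigma_{y}|
\bigotimes_{a}\Phi_{k_{a}}(u)\otimes\bar\Phi_{k_{a}}(\bar u)\;d^{2n}u\,dy ,
\label{eq:sew}\\
\Phi_{k}(u)&=\frac{U_{u}\,G(z_{1})\cdots G(z_{k})|0\rangle}
{\prod_{I<J}(z_{I}-z_{J})} .
\label{eq:Phi}
\end{align}
The operator $U_{u}=\exp\sum_{m\geq2}v_{m}(u)L_{-m}$ implements the map
$z\mapsto w$, and the $v_{m}$ are polynomials. The functional
$\langle\Sigma_{y}|$ describes the outside of the discs and absorbs constant
factors. It is holomorphic in $Q$, and it carries all the dependence on the
background, the genus, the spin structures and the external states. For
heterotic strings the same counting gives eq.~(\ref{eq:sew}) with
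$\bar\Phi_{k}=\bar U_{\bar u}|0\rangle$.

We expand $\Phi_{k}$ in the ordered monomials of the $L_{-m}$ and $G_{-r}$.
The components are symmetric in the $z_{I}$, and by eq.~(\ref{eq:OPE}) those
of $\Delta_{k}^{2}\Phi_{k}$ are polynomials in $u$ and $c$.

For $k=2$ we have $z_{1}=-z_{2}=\sqrt{\delta}$ and $w=z-\delta/z+\cdots$.
Thus $U_{u}=1-\delta L_{-2}+O(\delta^{2})$, while
\begin{equation}
\frac{G(z_{1})G(z_{2})|0\rangle}{z_{1}-z_{2}}
=\frac{c}{24\delta^{2}}|0\rangle+\frac{1}{2\delta}L_{-2}|0\rangle+O(1).
\end{equation}
Using $\frac12-\frac{c}{24}=2s$, we find
\begin{equation}
\Phi_{2}(\delta)=\frac{c}{24\,\delta^{2}}|0\rangle
+\frac{2s}{\delta}\,L_{-2}|0\rangle+O(1).
\label{eq:Phi2}
\end{equation}
The simple pole vanishes exactly at the critical central charge.

Near a pair point we can instead cut out one small disc for each pair. The
region between the small and the large discs depends only on $t'$. Its
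amplitude $\mathcal{E}$ between vacuum modules is determined by the Ward
identities, and is holomorphic in $s$. Hence
\begin{equation}
\Delta^{s}\bigotimes_{a}\Phi_{k_{a}}\,du
=\mathcal{E}(t')\Big[\bigotimes_{p}\delta_{p}^{s}\,
\Phi_{2}(\delta_{p})\,d\delta_{p}\Big]dt' .
\label{eq:fact}
\end{equation}

Power counting does not dispose of larger clusters. If $u_{j}$ is given weight
$j$, the level $h$ part of $\Phi_{k}\,du$ has weight $h-\frac{k}{2}-1$. So
there is a scale invariant part for every $k$, and it need not vanish at
$c=12$. For $k=3$ it is given by
\begin{equation}
\frac{2c}{3\prod_{I<J}(z_{I}-z_{J})}
\sum_{\mathrm{cyclic}}\frac{z_{1}}{(z_{2}-z_{3})^{3}}\;G_{-5/2}|0\rangle
=-54c\,\frac{u_{2}^{2}u_{3}}{\Delta_{3}^{2}}\,G_{-5/2}|0\rangle .
\end{equation}

\section{Integration over the collision region}
\label{sec:int}

\subsection{Cutoff functions}

We call a smooth function on $\cM$ \emph{admissible} if, near every point, it
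depends only on the coordinates $y$ of the chart at that point. Such a
function sees a sufficiently tight cluster only through its center, like the
controlled functions used for stratified spaces. Some condition of this kind
is necessary. For a general cutoff $\chi$, the term $|\delta|^{2s-4}$ gives a
pole proportional to $\partial_{\delta}\partial_{\bar\delta}\chi$, which is an
artifact of the cutoff.

A function of $y$ is admissible throughout its chart, because a center is a
weighted mean of the centers of subclusters. Smooth functions of admissible
functions are admissible.

Every point has a nonnegative admissible bump function with arbitrarily small
support. To see this, put the point at $u=y=0$ and use induction on the depth,
depth zero being clear. The compact set $\{|u|=\epsilon,\ |y|\leq\epsilon\}$
consists of points of smaller depth. A smooth function of a finite sum of
their bumps gives an admissible $b\geq0$ which equals $1$ near this set and
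vanishes for $|u|\geq2\epsilon$. We redefine $b=1$ for $|u|<\epsilon$, and
multiply by a bump function of $y$ supported in $|y|<\epsilon$.

It follows that admissible partitions of unity exist. In particular there is
a compactly supported admissible $\chi$ which equals $1$ on any given compact
subset of $\cM$.

\subsection{Residues}

In this section an \emph{integrand} is a density $f$ which around every point
takes the form
\begin{equation}
f=F(u,\bar u;y)\,d^{2n}u\,dy,\qquad
F(u,\tilde u;y)=\big[\Delta(u)\Delta(\tilde u)\big]^{s-M}H(u,\tilde u;y;Q).
\label{eq:class}
\end{equation}
Here $M$ is an integer, and $H$ is smooth in $y$ and holomorphic in the
independent variables $u$, $\tilde u$ and $Q$ near zero.

The distribution $|\Delta|^{2\sigma}$ is meromorphic in $\sigma$
\cite{Atiyah}. For compactly supported $f$ we define $\int f$ by evaluating it
at $\sigma=s-M$, and the result is meromorphic at $Q=0$. Changes of variables
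and integrations by parts are valid for large $\mathrm{Re}\,\sigma$, and hence
after continuation. By eq.~(\ref{eq:sew}), $\fLC$ is an integrand with $M=2$.
Its integral in this sense is the continuation from large $Q$.

Near a pair point $u_{0}$, the form $F\,du$ written in the coordinates
$(\delta_{p},t')$ is $\prod_{p}\delta_{p}^{s}$ times a Laurent series. For a
set $A$ of pairs, let $\Res_{A}F$ be the coefficient of
$\prod_{p\in A}\delta_{p}^{s-1}$. We define $\tRes_{B}$ in the same way in the
variable $\tilde u$, near a second pair point $\tilde u_{0}$.

We call $f$ \emph{tame} if every point has a chart in which
\begin{equation}
\Res_{A}\tRes_{B}F=O\big(s^{|A|+|B|}\big)
\label{eq:tame}
\end{equation}
for all pair points $u_{0},\tilde u_{0}$ of the polydisc and all $A,B$.
We call $f$ \emph{left tame} if this holds for $B=\emptyset$, and
\emph{right tame} if it holds for $A=\emptyset$.

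The coordinates $\delta_{p}$ and $t'$ are fixed by the $\cT_{I}$, as in
eq.~(\ref{eq:delta}). Hence these conditions pass from a chart to the charts
at its other points. They are preserved under multiplication by admissible
functions. Right tameness is also preserved under multiplication by
holomorphic functions of $u$ and by powers of $\Delta(u)^{-1}$.

By eqs.~(\ref{eq:Phi2}) and (\ref{eq:fact}), every component of
$\Res_{A}(\Delta^{s}\bigotimes_{a}\Phi_{k_{a}})$ is $O(s^{|A|})$. The same is
true on the antiholomorphic side, where for heterotic strings the residues
vanish. Therefore $\fLC$ is tame.

We will prove two statements about compactly supported integrands.
\begin{itemize}
\item[(A)] \emph{If $f$ is left tame or right tame, then $\int f$ is
holomorphic at $Q=0$.}
\item[(B)] \emph{If $f$ is tame and $f|_{Q=0}=0$ away from the collision
locus, then $\int f=O(Q)$.}
\end{itemize}

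\subsection{Total derivatives}

Fix a chart and one of its clusters, of size $k\geq2$. For this cluster put
\begin{equation}
E=\sum_{j=2}^{k}j\,u_{j}\partial_{j},\qquad
\partial_{j}=\frac{\partial}{\partial u_{j}},\qquad \kappa=k(k-1),
\end{equation}
so that $E\Delta_{k}=\kappa\Delta_{k}$. Grouping the Taylor series of $H$ by
weight, we write $F=\sum_{\ell\in\mathbb{Z}}F_{\ell}$ with
$\sum_{j}\partial_{j}(ju_{j}F_{\ell})=(\ell+\kappa s)F_{\ell}$. Then
\begin{equation}
F=F_{0}+\sum_{j}\partial_{j}(ju_{j}F'),\qquad
F'=\sum_{\ell\neq0}\frac{F_{\ell}}{\ell+\kappa s}.
\label{eq:euler}
\end{equation}
For small $Q$ the denominators are bounded away from zero, so $F'$ is again
of the form (\ref{eq:class}).

The $F_{\ell}$ are Fourier components under the rotation
$u_{j}\to e^{ij\varphi}u_{j}$. This rotation maps pair points to pair points,
and multiplies $\delta_{p}$ and $t'$ by constant phases. Hence $F_{0}$ and
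$F'$ are tame, or right tame, whenever $F$ is. For an admissible $\chi$ with
compact support in the chart we get
\begin{equation}
\int\chi F=\int\chi F_{0}-\int(E\chi)F' .
\label{eq:parts}
\end{equation}
The function $E\chi$ vanishes near $u=0$. It is admissible, because
$Et'=(k+1)t'$ for the relative centers within the cluster.

Next we show that $F_{0}$ is also a total derivative if $k\geq3$, with no
inverse power of $s$. It is a finite sum
\begin{equation}
F_{0}=\Delta_{k}^{s}\sum_{\nu}\phi_{\nu}(u_{2},\ldots,u_{k})\,g_{\nu}.
\end{equation}
The $g_{\nu}$ do not depend on these $u_{j}$, and each
$\omega_{\nu}=\phi_{\nu}\,du_{2}\wedge\cdots\wedge du_{k}$ is an algebraic form
of weight zero on
\begin{equation}
X_{k}=\{u\in\mathbb{C}^{k-1}:\Delta_{k}\neq0\}.
\end{equation}

Arnold's theorem \cite{Arnold} states that $H^{1}(X_{k},\mathbb{C})$ is
spanned by $d\ln\Delta_{k}$, and that $H^{i}(X_{k},\mathbb{C})=0$ for
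$i\geq2$. As $X_{k}$ is smooth and affine, this cohomology is computed by
algebraic forms \cite{Groth}. The contraction $\iota_{E}\omega_{\nu}$ has
degree $k-2\geq1$, and it is closed because $\omega_{\nu}$ has weight zero.
Therefore
\begin{equation}
\iota_{E}\omega_{\nu}=d\gamma_{\nu}+b_{\nu}\,d\ln\Delta_{k},
\end{equation}
with an algebraic form $\gamma_{\nu}$ and a constant $b_{\nu}$, the last term
being absent unless $k=3$. Contracting $d\ln\Delta_{k}\wedge\omega_{\nu}=0$
with $E$ gives $\kappa\omega_{\nu}=d\ln\Delta_{k}\wedge\iota_{E}\omega_{\nu}$.
Thus
\begin{equation}
\Delta_{k}^{s}\,\omega_{\nu}
=-\frac{1}{\kappa}\,d\big(\Delta_{k}^{s}\,d\ln\Delta_{k}\wedge\gamma_{\nu}\big).
\end{equation}
Combining this with eq.~(\ref{eq:euler}), we obtain
\begin{equation}
F=\sum_{j}\partial_{j}F^{j}\qquad(k\geq3),
\label{eq:div}
\end{equation}
with $F^{j}$ of the form (\ref{eq:class}). The $g_{\nu}$ are extracted from
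$F$ as Taylor coefficients in $u$, which commutes with $\tRes_{B}$. So the
$F^{j}$ are right tame if $F$ is.

\subsection{Absence of poles}

Let us prove (A). By symmetry we may take $f$ right tame. We use induction on
the largest depth $n$ in its support, the case $n=0$ being trivial. With an
admissible partition of unity, it suffices to treat $\int\chi F$ in a chart of
depth $n$.

Suppose first that some cluster has $k\geq3$. By eq.~(\ref{eq:div}),
\begin{equation}
\int\chi F=-\sum_{j}\int(\partial_{j}\chi)F^{j}.
\end{equation}
The factor $\partial_{j}\chi$ vanishes near $u=0$. Near any other point it
equals $\sum(\partial\chi/\partial t')(\partial t'/\partial u_{j})$, a sum of
admissible functions times holomorphic functions of $u$. Hence
$(\partial_{j}\chi)F^{j}$ is right tame and supported at depth less than $n$,
and the induction hypothesis applies.

Suppose next that all the clusters have $k\leq2$. Let $\chi_{2}(|\delta|)$ be
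a bump function of small support, equal to $1$ near zero. The difference
$\chi-\chi(0,y)\prod_{p}\chi_{2}(|\delta_{p}|)$ is admissible and vanishes
near $u=0$, so by induction we may replace $\chi$ by this product. We expand
\begin{equation}
F=\sum_{m,\tilde m}F_{m\tilde m}(y)\prod_{p}
\delta_{p}^{s+m_{p}}\,\tilde\delta_{p}^{s+\tilde m_{p}} .
\end{equation}
The angular integrations set $\tilde m=m$, and the integral becomes
\begin{gather}
\int dy\,\chi(0,y)\sum_{m}F_{mm}(y)\prod_{p}J_{m_{p}}(s),\nonumber\\
J_{m}(s)=-\frac{\pi}{s+m+1}\int_{0}^{\infty}dr\,\chi_{2}'(r)\,r^{2s+2m+2}.
\label{eq:J}
\end{gather}
Only $J_{-1}=\pi/s+O(1)$ is singular at $s=0$. If $m_{p}=-1$ exactly for
$p\in B$, the pole has order $|B|$, and right tameness gives
$F_{mm}=O(s^{|B|})$. This completes the proof of (A).

\subsection{Uniqueness of the limit}

We prove (B) by the same induction. In a chart of depth $n$, we apply
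eq.~(\ref{eq:parts}) to each cluster with $k\geq2$ in turn. The terms
$(E\chi)F'$ are tame, vanish at $Q=0$ and are supported at smaller depth, so
they contribute $O(Q)$. There remains $\int\chi F_{*}$, where $F_{*}$ is the
part of $F$ of weight zero in the $u$ of every cluster. It is tame and
vanishes at $Q=0$.

As a function of $u$, $\Delta(u)^{-s}F_{*}$ lies in a finite dimensional space
$W$ of rational functions. Let $\mathcal{O}$ be the ring of convergent power
series in $Q$, and let
\begin{equation}
\mathcal{W}=\{e\in W\otimes\mathcal{O}:\ \Delta^{s}e\ \text{is left tame}\}.
\end{equation}
This submodule contains $s^{n}W\otimes\mathcal{O}$, since $|A|\leq n$. By the
Smith normal form over $\mathcal{O}$, there are a basis $e_{\nu}$ of
$W\otimes\mathcal{O}$ and integers $n_{\nu}\geq0$ such that the
$Q^{n_{\nu}}e_{\nu}$ form a basis of $\mathcal{W}$. We write
\begin{equation}
F_{*}=\sum_{\nu}\Delta(u)^{s}\,e_{\nu}(u;Q)\,h_{\nu}(\tilde u;y;Q).
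\label{eq:smith}
\end{equation}
Condition (\ref{eq:tame}) says that $s^{-|B|}\tRes_{B}F_{*}$ lies in
$\Delta^{s}\mathcal{W}$ when the variables other than $u$ and $Q$ are fixed.
Hence
\begin{equation}
\tRes_{B}\,h_{\nu}=O\big(Q^{n_{\nu}}s^{|B|}\big)
\end{equation}
for every $B$, including the empty set.

If $n_{\nu}\geq1$, the $\nu$th term of eq.~(\ref{eq:smith}) is therefore $Q$
times a right tame integrand. If $n_{\nu}=0$, then $\Delta^{s}e_{\nu}$ is left
tame. Moreover $h_{\nu}=O(Q)$, because $F_{*}$ vanishes at $Q=0$ and the
$e_{\nu}(u;0)$ are linearly independent. So this term is $Q$ times a left tame
integrand. In either case (A) shows that it contributes $O(Q)$, and (B)
follows.

\section{Amplitudes}

\subsection{Critical limit}

For a compactly supported admissible $\chi$ we define
\begin{equation}
\cA_{\chi}(Q)=\int\chi\,\fLC .
\end{equation}
Since $\chi\fLC$ is tame, (A) gives result (I). For two regularizations of the
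same critical theory, the difference of the integrands is tame and vanishes at
$Q=0$. By (B) they have the same $\cA_{\chi}(0)$. We never integrated by parts
in the periods, so both conclusions hold even at fixed periods.

Let us express the limit without a regulator. Choose an admissible function
$\chi_{k}$ on $\mathbb{C}^{k-1}$, of small support and equal to $1$ near the
origin. By (A), applied to each component, the states
\begin{equation}
\mathcal{C}_{k}=\lim_{Q\to0}\int d^{2k-2}u\;\chi_{k}\,|\Delta_{k}|^{2s}\,
\Phi_{k}(u)\otimes\bar\Phi_{k}(\bar u)
\label{eq:Ck}
\end{equation}
are finite. They are determined by $\chi_{k}$ and the superconformal algebra
alone. In a chart, eq.~(\ref{eq:sew}) gives
\begin{equation}
\lim_{Q\to0}\int\chi(0,y)\prod_{a}\chi_{k_{a}}\,\fLC
=\int dy\,\chi(0,y)\,\langle\Sigma_{y}|_{Q=0}\bigotimes_{a}\mathcal{C}_{k_{a}} .
\label{eq:vertices}
\end{equation}
The limit commutes with the sum over levels. Indeed, each term is holomorphic
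at $Q=0$, and the sum converges uniformly on a small circle around $Q=0$ by
continuity of the distribution $|\Delta|^{2s-4}$.

The remainder $\chi-\chi(0,y)\prod_{a}\chi_{k_{a}}$ is supported at smaller
depth. Repeating the procedure, we write $\cA_{\chi}(0)$ as a finite sum of
terms (\ref{eq:vertices}). Each is the integral of a smooth function of compact
support, computed in the critical theory. This proves result (II).

For example, let $\chi_{2}$ approach a step at $|\delta|=R$. For type II
strings, eqs.~(\ref{eq:Phi2}) and (\ref{eq:J}) give
\begin{equation}
\mathcal{C}_{2}=-\frac{\pi}{4R^{2}}\,|0\rangle\otimes|0\rangle+O(R^{2}).
\end{equation}
This is a quartic vertex of the kind required in Ref.~\cite{GK}. It has no
logarithmic term and no constant term.

\subsection{Tree amplitudes}
\label{sec:tree}

At tree level in flat space we can take $\chi=1$. Assume that no nonempty
proper subset of the $\alpha_{r}$ has zero sum. Then every degeneration is a
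long cylinder of nonzero width $\alpha_{e}$. The charts of \S\ref{sec:coord}
extend to the compactified moduli space, with the sewing parameters
$q_{e}=e^{-(t_{a}-t_{b})/\alpha_{e}}$ among the $y$. Here $t_{a}$ and $t_{b}$
are centers on the two sides of the cylinder.

The functional $\langle\Sigma_{y}|$ is $\prod_{e}|q_{e}|^{2\lambda_{e}}$ times
a power series in $q_{e}^{1/2}$ and $\bar q_{e}^{1/2}$, where $\lambda_{e}$ is
linear in the invariant mass squared of the channel. As usual the amplitude is
defined by continuation from large $\mathrm{Re}\,\lambda_{e}$. The factors
$|q_{e}|^{2\lambda_{e}}$ are distributions in $y$, and are regular in
$\lambda_{e}$ for generic momenta. Under a change of chart they are multiplied
by smooth functions of the centers. Since the manipulations of
\S\ref{sec:int} are done at fixed $y$, they are unaffected. Thus (I) and (II)
hold for the complete tree amplitudes at generic momenta.

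\subsection{Damping by the anomaly factor alone}
\label{sec:naive}

Statement (B) is false without tameness. To see this, let us multiply the
critical type II tree integrand by $e^{2s\Gamma}$, shifting the $p_{r}^{-}$
accordingly, and leave the supercurrents unchanged. The result converges at
collisions for large $s$ and reduces to $\fLC$ at $s=0$.

The extra factor is the vacuum amplitude of a theory with central charge
$-48s$. Consider a chart with two pairs, located at $x_{1}$ and $x_{2}$ on the
sphere. Up to a function of $y$ of the form $1+O(s)$, the factor is
\begin{equation}
|\delta_{1}\delta_{2}|^{2s}\,
\big|1+s\,\Lambda(\delta_{1},\delta_{2})+O(s^{2})\big|^{2},
\end{equation}
with $\Lambda$ holomorphic. From $U_{u}=1-\delta L_{-2}+\cdots$ and the
two-point function of $T$, the coefficient of $\delta_{1}\delta_{2}$ in
$\Lambda$ is $-24\mathcal{B}^{2}$, where
\begin{equation}
\mathcal{B}=\frac{1}{(x_{1}-x_{2})^{2}}\frac{dx_{1}}{dw_{1}}\frac{dx_{2}}{dw_{2}} .
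\end{equation}

By eq.~(\ref{eq:Phi2}), the critical integrand starts with
$\frac{1}{16}|\delta_{1}\delta_{2}|^{-4}\langle\Sigma_{y}|0\rangle$, and none
of its exponents equals $-1$. In the product, the coefficient of
$|\delta_{1}\delta_{2}|^{2s-2}$ is thus
$36s^{2}|\mathcal{B}|^{4}\langle\Sigma_{y}|0\rangle+O(s^{3})$. In
eq.~(\ref{eq:J}) it is multiplied by $J_{-1}^{2}\simeq\pi^{2}/s^{2}$, while
the terms with a single $J_{-1}$ tend to zero. The limit therefore differs
from $\cA_{\chi}(0)$ by
\begin{equation}
36\pi^{2}\int dy\,\chi(0,y)\,|\mathcal{B}|^{4}\,\langle\Sigma_{y}|0\rangle .
\end{equation}
For $N=6$, $\langle\Sigma_{y}|0\rangle$ is proportional to
$\langle\prod_{r}V_{r}^{\mathrm{LC}}\rangle$ and is in general nonzero.

\section{Comparison with the first-quantized amplitudes}

We use two known facts about the critical theory.
\begin{itemize}
\item Away from collisions, $\fLC|_{Q=0}$ equals the covariant integrand with
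picture changing operators at the $z_{I}$, up to a constant normalization. For
type II strings in flat space this is shown in \S5 of Ref.~\cite{IR}, for all
sectors and spin structures. The vertex operators there are BRST invariant,
with pictures $\mathsf{p}_{r}$ obeying $\sum_{r}(\mathsf{p}_{r}+1)=0$.
\item That integrand is the Berezin integral over the $\xi_{I}$ of the
superstring measure $\mu$, on the family of super Riemann surfaces with
gravitino $\sum_{I}\xi_{I}\delta^{2}(z-z_{I})$ \cite{VV,Witten}.
\end{itemize}
We write this as $\fLC|_{Q=0}=\pi_{*}\mu$, where $\pi$ forgets the odd moduli
at fixed $\cT_{I}$ and periods. We display only the holomorphic variables.

\subsection{Super light-cone diagrams near a collision}

Near a simple zero we have $\rho=\cT_{I}+\frac12z^{2}$. The gravitino reglues
the disc by $z'=z+\theta\xi_{I}/z$, $\theta'=\theta+\xi_{I}/z$, after which
\begin{equation}
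\rho=\cT_{I}+\tfrac12z'^{2}-\theta'\xi_{I}.
\end{equation}
These surfaces are the super light-cone diagrams of
Refs.~\cite{Berkovits,ADP}. We extend the family over a collision by taking
\begin{equation}
\rho=t_{a}+P(z)+\theta\eta(z)
-\frac1k\sum_{I=1}^{k}\frac{\eta\eta'}{P''}(z_{I}),\qquad
\eta(z)=\sum_{j=0}^{k-1}\eta_{j}z^{j},
\label{eq:super}
\end{equation}
where the $\eta_{j}$ are odd and $P$ is as in eq.~(\ref{eq:P}), with
parameters now called $\hat u$.

An infinitesimal superconformal transformation changes $P$ by
$(v+\theta\epsilon)P'$. Working order by order in the odd parameters, we can
therefore bring eq.~(\ref{eq:super}) to the form $t_{a}+w^{k+1}/(k+1)$ on an
annulus, and glue the superdisc to the same exterior as before. In the same
way $\rho$ takes the form (\ref{eq:super}) near every subcluster. As in
\S\ref{sec:coord}, the parameters of the subclusters are then holomorphic
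coordinates equivalent to $(t_{a},\hat u,\eta)$. For $\Delta\neq0$ they are
$(\cT_{I},\xi_{I})$.

The modulus $\cT_{I}$ is the value of $\rho$ where
$\partial\rho=\partial D\rho=0$, with $D=\partial_{\theta}+\theta\partial$.
This value is a superconformal invariant \cite{Berkovits,ADP}, and we find
\begin{equation}
\cT_{I}=t_{a}+P(z_{I})+\frac{\eta\eta'}{P''}(z_{I})
-\frac1k\sum_{J}\frac{\eta\eta'}{P''}(z_{J}).
\label{eq:superT}
\end{equation}
Thus the projection $\pi$ is singular at collisions. For any subcluster,
however,
\begin{equation}
\sum_{I}\Big(P+\frac{\eta\eta'}{P''}\Big)(z_{I})
=\oint\frac{dz}{2\pi i}\,\frac{PP''+\eta\eta'}{P'}
\end{equation}
is regular, the contour enclosing the subcluster. So the centers are regular,
and $\pi^{*}\chi$ is a smooth superfunction whenever $\chi$ is admissible.

The measure $\mu$ on the extended family is regular unless the superghosts
have a zero mode \cite{VV,Witten}. The $\eta_{j}$ come with the insertions
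$\delta(\oint dz\,\beta z^{j}/P')$, which force $\beta$ to vanish at the zeros
of $d\rho$, counted with multiplicity. A zero mode divided by $d\rho$ is then a
holomorphic section of
\begin{equation}
K^{1/2}\Big(-\sum_{r}(\mathsf{p}_{r}+1)Z_{r}\Big),
\end{equation}
where $K^{1/2}$ is the spin bundle and the $Z_{r}$ are the punctures. This
bundle has degree $g-1$. It has a section exactly where the theta function in
the superghost correlator vanishes, whether or not the $z_{I}$ collide.

Let $\cM'\subset\cM$ be the open set on which the left and right theta
functions are nonzero. We have $\cM'=\cM$ at tree level, and also for $g\leq2$
with (NS,NS) external states and even spin structures. For $\chi$ supported
in $\cM'$, the first-quantized amplitude with cutoff $\chi$ is
\begin{equation}
\cA_{\chi}^{\mathrm{cov}}=\int(\pi^{*}\chi)\,\mu .
\end{equation}
It is the integral of a smooth Berezinian of compact support, and needs no
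regulator. That contact terms should be fixed by superconformal geometry in
this way was emphasized in Ref.~\cite{DD}.

\subsection{Equality of the amplitudes}

We now show that $\cA_{\chi}(0)=\cA_{\chi}^{\mathrm{cov}}$. We may assume that
$\chi$ is supported in one chart. In this chart we introduce
\begin{equation}
\hat f=\pi_{*}\big(|\Delta(\hat u)|^{2s}\mu\big).
\end{equation}
By sewing, $\mu$ is a convergent power series in $\hat u$ and its conjugate.
By eq.~(\ref{eq:superT}), $u-\hat u$ is nilpotent, and its coefficients are
rational functions with poles only at $\Delta=0$. Hence $\pi_{*}$ acts by
differential operators with such coefficients, and $\hat f$ has the form
(\ref{eq:class}).

Let us check that $\hat f$ is tame. Near a pair point we use the centers, the
$\xi_{I}$ of the single points, and the parameters
$(\hat\delta,\eta_{0},\eta_{1})$ of each pair. Equation (\ref{eq:superT})
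gives $\delta=\hat\delta-\eta_{0}\eta_{1}/(2\hat\delta)$, so that for one pair
\begin{equation}
\pi_{*}\big[\hat\delta^{s}(\varphi_{0}+\cdots+\eta_{0}\eta_{1}\varphi_{2})\big]
=\delta^{s}\varphi_{2}
+\tfrac12\,\partial_{\delta}\big(\delta^{s-1}\varphi_{0}\big).
\label{eq:push}
\end{equation}
If the $\varphi_{i}$ are regular at $\delta=0$, the coefficient of
$\delta^{s-1}$ is $\frac{s}{2}\,\partial_{\delta}\varphi_{0}(0)$.

The function $\Delta(\hat u)$ is a nonvanishing regular function times
$\prod_{p}(\hat\delta_{p}+\zeta_{p})$, with $\zeta_{p}$ regular and nilpotent.
We can write
\begin{equation}
(\hat\delta_{p}+\zeta_{p})^{s}=\hat\delta_{p}^{s}\,(1+s\,r_{p}),
\end{equation}
where $r_{p}$ is polynomial in $s$ and singular only at $\hat\delta_{p}=0$.
Expand the product over $p$. For each $p\in A$, a given term either contains
$s\,r_{p}$, or is $\hat\delta_{p}^{s}$ times a function regular in
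$\hat\delta_{p}$. In the second case its residue acquires a factor $s$ from
eq.~(\ref{eq:push}). The operations for different pairs, and for the two
chiralities, act on separate variables. This gives eq.~(\ref{eq:tame}).

Now $\fLC-\hat f$ is tame and vanishes at $Q=0$. By (B),
\begin{equation}
\cA_{\chi}(Q)=\int\chi\hat f+O(Q)
=\int|\Delta(\hat u)|^{2s}(\pi^{*}\chi)\,\mu+O(Q).
\end{equation}
The two integrals are equal for large $\mathrm{Re}\,s$ by a change of
variables, and hence after continuation. In the last one we do the Berezin
integration at fixed $\hat u$. This leaves $|\Delta|^{2s}$ times a smooth
function of compact support, and we can set $s=0$ under the integral sign.
Thus we obtain
\begin{equation}
\cA_{\chi}(0)=\cA_{\chi}^{\mathrm{cov}},
\end{equation}
which is result (III). At tree level $\mu$ has a sewing expansion of the kind
used in \S\ref{sec:tree}, so the equality holds there with $\chi=1$.

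\section{Summary and discussions}

We have shown that collisions of interaction points on smooth worldsheets
never require a counterterm in dimensionally regularized light-cone gauge
closed superstring field theory. This is independent of the background, the
genus and the sector, and every regularization in the sense of \S2 gives the
same limit. There are two reasons. The logarithmic term for two points vanishes
at $c=12$, and Arnold's theorem turns the scale invariant terms of all larger
clusters into total derivatives.

The states $\mathcal{C}_{k}$ are finite vertices that account for the collision
regions to all orders. Erler has raised the prospect of a nonpolynomial
light-cone superstring action with finite vertices, obtained by gauge fixing
the covariant theory \cite{Erler}. It would be interesting to compare its
vertices with eq.~(\ref{eq:Ck}).

Some questions are not settled here. At loop level we have not removed the
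cutoff on degenerations, where mass renormalization and tadpoles enter. Results
(I) and (II) hold across the zeros of the superghost theta functions, but our
proof of (III) does not treat these zeros. That proof uses the flat type II
background only through the equality of the critical integrands, and it applies
to any other background for which this equality is established. Finally, open
strings need a separate analysis, because their interaction points can also
collide in real codimension one.

\begin{thebibliography}{99}

\bibitem{GK} J.~Greensite and F.~R.~Klinkhamer,
Nucl.\ Phys.\ B \textbf{281} (1987) 269; \textbf{291} (1987) 557;
\textbf{304} (1988) 108.

\bibitem{GS} M.~B.~Green and N.~Seiberg, Nucl.\ Phys.\ B \textbf{299} (1988) 559.

\bibitem{BIM1} Y.~Baba, N.~Ishibashi and K.~Murakami,
JHEP \textbf{10} (2009) 035 [arXiv:0906.3577].

\bibitem{BIM2} Y.~Baba, N.~Ishibashi and K.~Murakami,
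JHEP \textbf{08} (2010) 102 [arXiv:0912.4811].

\bibitem{MI} K.~Murakami and N.~Ishibashi,
``Amplitudes in Noncritical Dimensions and Dimensional Regularization,''
arXiv:1102.2757.

\bibitem{IMf} N.~Ishibashi and K.~Murakami, arXiv:1103.2220.

\bibitem{Ild} N.~Ishibashi, arXiv:1605.04666.

\bibitem{IMeven} N.~Ishibashi and K.~Murakami, arXiv:1611.06340.

\bibitem{IModd} N.~Ishibashi and K.~Murakami, arXiv:1712.09049.

\bibitem{IR} N.~Ishibashi,
``Multiloop Amplitudes of Light-cone Gauge String Field Theory for Type II
Superstrings,'' arXiv:1810.03801.

\bibitem{SW} A.~Sen and E.~Witten, arXiv:1504.00609.

\bibitem{DVV} R.~Dijkgraaf, E.~Verlinde and H.~Verlinde, arXiv:hep-th/9703030.

\bibitem{DM} R.~Dijkgraaf and L.~Motl, arXiv:hep-th/0309238.

\bibitem{Arnold} V.~I.~Arnold,
``On some topological invariants of algebraic functions,''
Trans.\ Moscow Math.\ Soc.\ \textbf{21} (1970) 30.

\bibitem{GW} S.~B.~Giddings and S.~A.~Wolpert,
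Commun.\ Math.\ Phys.\ \textbf{109} (1987) 177.

\bibitem{KZ} M.~Kontsevich and A.~Zorich, Invent.\ Math.\ \textbf{153} (2003) 631.

\bibitem{GKr} S.~Grushevsky and I.~Krichever, arXiv:1108.4211.

\bibitem{Mandelstam} S.~Mandelstam,
``The Interacting String Picture and Functional Integration,''
Workshop on Unified String Theories, Santa Barbara, 1985.

\bibitem{Atiyah} M.~F.~Atiyah, Commun.\ Pure Appl.\ Math.\ \textbf{23} (1970) 145;
I.~N.~Bernstein and S.~I.~Gelfand, Funct.\ Anal.\ Appl.\ \textbf{3} (1969) 68.

\bibitem{Groth} A.~Grothendieck, Publ.\ Math.\ IH\'ES \textbf{29} (1966) 95.

\bibitem{VV} E.~Verlinde and H.~Verlinde, Phys.\ Lett.\ B \textbf{192} (1987) 95.

\bibitem{Witten} E.~Witten, ``Superstring Perturbation Theory Revisited,''
arXiv:1209.5461.

\bibitem{Berkovits} N.~Berkovits,
Nucl.\ Phys.\ B \textbf{276} (1986) 650; \textbf{304} (1988) 537.

\bibitem{ADP} K.~Aoki, E.~D'Hoker and D.~H.~Phong,
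Nucl.\ Phys.\ B \textbf{342} (1990) 149.

\bibitem{DD} J.~Distler and M.~Doyle,
``World-Sheet Supersymmetry Without Contact Terms,'' arXiv:hep-th/9203058.

\bibitem{Erler} T.~Erler, ``Open string field theory in lightcone gauge,''
arXiv:2412.05069.

\end{thebibliography}
\end{document}
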